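\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\title[The crossing vectors conjecture]{The crossing vectors conjecture holds for $k=2$, in dimension four, and up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vectors $a,b\in\Z^w$ are $k$-crossing if $a_i-b_i\ge k$ and $b_j-a_j\ge k$ for some $i,j$. Felsner, Krawczyk and Micek conjectured that an antichain in $\Z^w$ with no two $k$-crossing vectors has at most $k^{w-1}$ elements. This was known for $w\le3$, and the general upper bound exceeded the conjectured value by a factor of order $\min\{k,w\}$. We prove the bound $6k^{w-1}$ for all $k$ and $w$. We also prove the conjecture exactly for $k=2$ in every dimension, and for $w=4$ and every $k$. In particular, the lattice of maximum antichains of a $(\mathbf3+\mathbf3)$-free poset of width $w$ has width at most $2^{w-1}$.
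\end{abstract}

\maketitle

\section{Introduction}

Order $\Z^w$ coordinatewise. Two vectors $a,b$ are \emph{$k$-crossing} if there are coordinates $i,j$ with $a_i-b_i\ge k$ and $b_j-a_j\ge k$. A family with no such pair is \emph{$k$-crossing-free}. Let $f(k,w)$ be the maximum size of a $k$-crossing-free antichain in $\Z^w$. The vectors with coordinate sum $0$ whose first $w-1$ coordinates lie in $\{0,\dots,k-1\}$ show that $f(k,w)\ge k^{w-1}$. In 2010, Felsner, Krawczyk and Micek conjectured that
\[
f(k,w)=k^{w-1}\qquad\text{for all }k,w\ge1.
\]

\subsection*{Previous results}
The conjecture was published by Laso\'n, Micek, Streib, Trotter and Walczak \cite{LMSTW}. They proved it for $w\le3$, for families with constant coordinate sum, and for families in which one coordinate distinguishes all members. For $w\ge4$ they proved
\[
f(k,w)\le\min\bigl\{k^w-k^2(k-1)^{w-2},\ \lceil w/3\rceil\,k^{w-1}\bigr\}.
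\]
To our knowledge this is the best previous bound. It exceeds $k^{w-1}$ by a factor of order $\min\{k,w\}$. In the first open cases it gives $f(2,w)\le2^w-4$ and $f(k,4)\le2k^3-k^2$.

\subsection*{New results}
We determine the order of magnitude of $f$, uniformly in both parameters, and we settle the first open case of each parameter.

\begin{theorem}\label{thm:const}
For all $k,w\ge1$ we have $f(k,w)\le \dfrac{6k^w}{k+5}<6k^{w-1}$.
\end{theorem}

\begin{theorem}\label{thm:two}
For all $w\ge1$ we have $f(2,w)=2^{w-1}$.
\end{theorem}

\begin{theorem}\label{thm:four}
For all $k\ge1$ we have $f(k,4)=k^3$.
\end{theorem}

We do not prove the exact conjecture when $k\ge3$ and $w\ge5$. We do obtain the exact bound for all parameters under a stronger hypothesis. The \emph{jump digraph} of a family has an arc from $a$ to $b$ whenever $b_i\ge a_i+k$ for some $i$. A family is $k$-crossing-free exactly when this digraph has no directed cycle of length two.

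\begin{theorem}\label{thm:acyclic}
For all $k,w\ge1$, an antichain in $\Z^w$ whose jump digraph has no directed cycle has at most $k^{w-1}$ elements.
\end{theorem}

The conjecture arose from a question on posets. The maximum antichains of a finite poset $P$ form a lattice $\mathcal M(P)$. Call $P$ \emph{$(\mathbf r+\mathbf r)$-free} if it has no two $r$-element chains with no comparabilities between them. For $r\ge2$, Felsner, Krawczyk and Micek conjectured that if such a poset has width at most $w$, then $\mathcal M(P)$ has width at most $(r-1)^{w-1}$. It is proved in \cite[Section 2]{LMSTW} that this width is at most $f(r-1,w)$. Our theorems therefore give the following.

\begin{corollary}
Let $r\ge2$, and let $P$ be a finite $(\mathbf r+\mathbf r)$-free poset of width at most $w$. Then $\mathcal M(P)$ has width less than $6(r-1)^{w-1}$. If $r=3$ or $w\le4$, its width is at most $(r-1)^{w-1}$.
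\end{corollary}

The exact results come from replacing two coordinates by their sum and splitting the family into $k$ classes, each of which becomes an antichain of one dimension less. These antichains need not be $k$-crossing-free, but they satisfy a weaker, lexicographic condition. Theorem~\ref{thm:const} has an independent proof, given in Section~\ref{sec:const}, which counts the residue classes modulo $k$ that the family misses.

\subsection*{Conventions}
All our hypotheses pass to subfamilies, so we may assume that all families are finite and nonempty. Classes of a partition may be empty. We write $e_i$ for the $i$th unit vector, $a_{>i}=(a_{i+1},\dots,a_w)$, and $\wedge,\vee$ for the coordinatewise minimum and maximum. The notation $a<b$ means $a\le b$ and $a\neq b$.

\section{A counting lemma in the plane}

Distinct points of an antichain in $\Z^2$ differ in both coordinates, and the two coordinates order the antichain oppositely. Looking at its two extreme points, we see that
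\begin{equation}\label{eq:plane}
\text{a $k$-crossing-free antichain in $\Z^2$ has at most $k$ points.}
\end{equation}
We need a version of this for several antichains. It plays the role of the block counting in \cite[Section 4]{LMSTW}. For $p\in\Z^2$ write $p=(x(p),y(p))$ and $\sigma(p)=x(p)+y(p)$.

\begin{lemma}\label{lem:plane}
Let $s\ge1$, and let $S_0,\dots,S_s$ be finite antichains in $\Z^2$. Suppose that
\begin{enumerate}
\item[(a)] $q-p\le(k-1,k-1)$ whenever $q\in S_i$, $p\in S_j$ and $i<j$;
\item[(b)] for $1\le t\le s$ there are $q_{t-1}\in S_{t-1}$ and $p_t\in S_t$ with $\sigma(q_{t-1})-\sigma(p_t)\ge k$.
\end{enumerate}
Then $|S_0|+\dots+|S_s|\le k$.
\end{lemma}

\begin{proof}
Let $S$ be an antichain in $\Z^2$ and let $p,q\in S$, possibly equal. Every point of $S$ other than $p$ is smaller than $p$ in some coordinate, and every point other than $q$ is larger than $q$ in some coordinate. So if $\ell$ is a lower bound for $S$ and $u$ is an upper bound, then, respectively,
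\begin{equation}\label{eq:one}
|S|-1\le\sigma(p-\ell),\qquad |S|-1\le\sigma(u-q).
\end{equation}
If in addition $u-\ell\ge(k-1,k-1)$, then
\begin{equation}\label{eq:both}
|S|-1\le\sigma(p-\ell)+\sigma(u-q)-(k-1).
\end{equation}
To see this, assume by symmetry that $x(p)\ge x(q)$ and $y(p)\le y(q)$. Every $r\in S\setminus\{p\}$ satisfies $y(r)<y(p)$, or $y(r)>y(q)$, or $x(q)\le x(r)<x(p)$. Hence
\begin{align*}
|S|-1&\le \bigl(y(p)-y(\ell)\bigr)+\bigl(y(u)-y(q)\bigr)+\bigl(x(p)-x(q)\bigr)\\
&=\sigma(p-\ell)+\sigma(u-q)-\bigl(x(u)-x(\ell)\bigr),
\end{align*}
which gives \eqref{eq:both}.

For $1\le t\le s$, let $\ell_t$ be the coordinatewise minimum of $S_t\cup\dots\cup S_s$, and put $u_t=\ell_t+(k-1,k-1)$. Then $\ell_1\le\dots\le\ell_s$. The point $\ell_t$ is a lower bound for $S_t$, and by (a) the point $u_t$ is an upper bound for $S_{t-1}$. Apply \eqref{eq:one} to $S_0$ with $q_0,u_1$, and to $S_s$ with $p_s,\ell_s$. Apply \eqref{eq:both} to every other $S_t$ with $p_t,q_t,\ell_t,u_{t+1}$. Adding and using (b), we get
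\begin{align*}
\sum_{t=0}^s|S_t|-(s+1)&\le\sum_{t=1}^s\bigl(2(k-1)+\sigma(p_t)-\sigma(q_{t-1})\bigr)-(s-1)(k-1)\\
&\le s(k-2)-(s-1)(k-1)=k-1-s.\qedhere
\end{align*}
\end{proof}

\section{Merging two coordinates}\label{sec:merge}

Let $w\ge2$ and let $\cA\subseteq\Z^w$ be an antichain. The \emph{head} of $a$ is $(a_1,a_2)$ and its \emph{tail} is $\bar a=a_{>2}$. Put
\[
\pi(a)=(a_1+a_2,a_3,\dots,a_w)\in\Z^{w-1}.
\]
Call a relation $\prec$ on $\cA$ \emph{admissible} if it is transitive and, for all $a,a',b,b'\in\cA$,
\[
\bar a'\le\bar a,\quad a\prec b,\quad \bar b\le\bar b'\qquad\Longrightarrow\qquad a'\prec b'.
\]
Given such a relation, the \emph{conflict digraph} on $\cA$ has two kinds of arcs from $a$ to $b$:
\begin{itemize}
\item an \emph{order arc}, if $\pi(a)<\pi(b)$, or if $\pi(a)=\pi(b)$ and $a_1<b_1$;
\item a \emph{drop arc}, if $a\prec b$ and $(a_1+a_2)-(b_1+b_2)\ge k$.
\end{itemize}
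The order arcs form a transitive relation. Moreover,
\begin{equation}\label{eq:heads}
\text{the two ends of an order arc have incomparable heads.}
\end{equation}
Indeed, $(a_1,a_2)\le(b_1,b_2)$ would give $a<b$, and $(b_1,b_2)<(a_1,a_2)$ would contradict $a_1+a_2\le b_1+b_2$.

If $\cC\subseteq\cA$ is \emph{independent}, meaning that it spans no arc, then $\pi$ maps $\cC$ injectively onto an antichain. Also, a digraph with no directed walk of $k$ arcs can be partitioned into $k$ independent sets. This is the usual Gallai--Roy colouring: colour each vertex by the length of the longest walk ending there.

\begin{lemma}\label{lem:merge}
Let $\prec$ be admissible on the antichain $\cA$. Suppose that no two heads are $k$-crossing, and that $a\prec b$ implies $a_1-b_1\le k-1$ and $a_2-b_2\le k-1$. Then $\cA$ can be partitioned into $k$ independent sets.
\end{lemma}

\begin{proof}
Take a directed walk with $s$ drop arcs and delete these arcs. This leaves $s+1$ consecutive blocks. By \eqref{eq:heads} and the transitivity of order arcs, the heads within each block are distinct and form an antichain. Call these antichains $S_0,\dots,S_s$.

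If $s=0$, the walk has at most $k$ vertices by \eqref{eq:plane}. Suppose $s\ge1$. Tails weakly increase along order arcs. By admissibility, $a\prec b$ whenever $a$ lies in an earlier block than $b$. This gives condition (a) of Lemma~\ref{lem:plane}, and the drop arcs give condition (b). So again the walk has at most $k$ vertices, counted with multiplicity. Thus there is no walk of $k$ arcs.
\end{proof}

The relation ``some coordinate increases by at least $k$'' is not transitive, so we use a transitive part of it. For $u,v\in\Z^n$, write
\[
u\ll v\quad\text{if there is $j$ with $v_j\ge u_j+k$ and $v_i\ge u_i$ for all $i<j$.}
\]
For $n=0$ this relation is empty. If $u\ll v\ll z$, then the smaller of the two witnessing indices shows $u\ll z$. Also, $u'\le u\ll v\le v'$ implies $u'\ll v'$. Hence the relation $\bar a\ll\bar b$ is admissible. We call it the \emph{lexicographic relation}.

A family $\cA\subseteq\Z^w$ is \emph{weakly $k$-crossing-free} if, for all $a,b\in\cA$ and all $1\le i<w$,
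\begin{equation}\label{eq:weak}
a_{>i}\ll b_{>i}\quad\Longrightarrow\quad a_i-b_i\le k-1.
\end{equation}
Every $k$-crossing-free family is weakly $k$-crossing-free.

\begin{lemma}\label{lem:inherit}
Let $\cA$ be a weakly $k$-crossing-free antichain, and let $\cC$ be independent in the conflict digraph of the lexicographic relation. Then $\pi(\cC)$ is a weakly $k$-crossing-free antichain of size $|\cC|$.
\end{lemma}

\begin{proof}
Only \eqref{eq:weak} needs checking. For the first coordinate of $\pi(\cC)$, it says that $\cC$ spans no drop arc. For the other coordinates it is inherited from $\cA$.
\end{proof}

\section{The case $k=2$}

Theorem~\ref{thm:two} follows from the next statement.

\begin{proposition}
A weakly $2$-crossing-free antichain $\cA\subseteq\Z^w$ has at most $2^{w-1}$ elements.
\end{proposition}

\begin{proof}
We use induction on $w$, the case $w=1$ being trivial. Let $w\ge2$, and consider the conflict digraph of the lexicographic relation. By Lemma~\ref{lem:inherit}, it suffices to show that it has no walk $a\to b\to c$.

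Condition \eqref{eq:weak} for $i=1,2$ gives three facts about $u,v\in\cA$:
\begin{enumerate}
\item[(i)] the heads of $u$ and $v$ are not $2$-crossing;
\item[(ii)] if $\bar u\ll\bar v$, then $v_2\ge u_2-1$;
\item[(iii)] if $\bar u\ll\bar v$ and $v_2\ge u_2$, then $v_1\ge u_1-1$.
\end{enumerate}
Along a drop arc $u\to v$, the sum of the first two coordinates falls by at least $2$. So (iii) rules out $v_2\ge u_2$, and then (ii) gives
\begin{equation}\label{eq:drop}
v_2=u_2-1\quad\text{and}\quad v_1\le u_1-1.
\end{equation}

Suppose that $a\to b\to c$ is a walk. If both arcs are order arcs, the three heads form an antichain of size three, contradicting (i) and \eqref{eq:plane}. Otherwise $\bar a\ll\bar c$, and there are three cases.

\emph{Both arcs are drop arcs.} Then $c_2=a_2-2$ by \eqref{eq:drop}, contradicting (ii).

\emph{An order arc is followed by a drop arc.} By (ii) and \eqref{eq:drop}, $a_2\le c_2+1=b_2$. The heads of $a$ and $b$ are incomparable, so $a_2<b_2$ and $a_1>b_1$. By \eqref{eq:drop}, $c_2\ge a_2$ and $c_1\le a_1-2$. This contradicts (iii).

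\emph{A drop arc is followed by an order arc.} By (ii) and \eqref{eq:drop}, $c_2\ge a_2-1=b_2$. The heads of $b$ and $c$ are incomparable, so $c_2>b_2$ and $c_1<b_1$. Again $c_2\ge a_2$ and $c_1\le a_1-2$, contradicting (iii).
\end{proof}

\section{The case $w=4$}

We first extend the three-dimensional theorem of \cite{LMSTW} to weakly $k$-crossing-free families. The compression step is adapted from \cite[Section 4]{LMSTW}. Here it must be applied to the middle coordinate, and it produces an additional kind of arc.

\begin{proposition}\label{prop:three}
A weakly $k$-crossing-free antichain $\cA\subseteq\Z^3$ has at most $k^2$ elements.
\end{proposition}

\begin{proof}
Call an ordered pair $(a,b)$ \emph{forbidden} if one of the following holds:
\begin{enumerate}
\item[(F1)] $b_2\ge a_2$, $b_1\ge a_1$ and $b_3\ge a_3$;
\item[(F2)] $b_2\ge a_2$, $b_1\le a_1-k$ and $b_3\ge a_3+k$;
\item[(F3)] $b_2\ge a_2+k$, and either $b_1\le a_1-k$ or $b_3\le a_3-k$.
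\end{enumerate}
A subset of $\Z^3$ is a weakly $k$-crossing-free antichain exactly when no pair of distinct members is forbidden. Call $a_2$ the \emph{height} of $a$. Among all such antichains of the given size with nonnegative heights, choose $\cA$ with the smallest total height.

For distinct $a,b\in\cA$, draw an arc $a\to b$ if $(a-e_2,b)$ is forbidden. Since $(a,b)$ is not forbidden, an arc of type (F1) or (F2) lowers the height by exactly $1$, and an arc of type (F3) raises it by exactly $k-1$.

From every vertex there is a directed path to height $0$. Otherwise, let $R$ be the set of vertices reachable from an offending vertex, including that vertex, and subtract $e_2$ from every member of $R$. For $a\in R$ and $b\notin R$, the pair $(a-e_2,b)$ is not forbidden because there is no arc $a\to b$. In particular $a-e_2\ne b$. The pair $(b,a-e_2)$ is not forbidden because $(b,a)$ is not. We would obtain a valid family of the same size and smaller total height, a contradiction.

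Let $H$ be the maximum height, and fix a path from height $H$ to height $0$. We claim that whenever $k\le h\le H$, there are $p,q\in\cA$ with
\begin{equation}\label{eq:descent}
p_2=h,\qquad q_2=h-k,\qquad (q_1+q_3)-(p_1+p_3)\ge k.
\end{equation}
Let $p$ be the last vertex of the path of height at least $h$. Then $p_2=h$. An arc of type (F3) starting at height at least $h-k+1$ ends at height at least $h$. Hence the path continues from $p$ with $k$ arcs of types (F1) and (F2), reaching a vertex $q$ of height $h-k$. The third coordinate does not decrease along these arcs. If one of them had type (F2), then $q_3\ge p_3+k$, and $(q,p)$ would satisfy (F3). So all $k$ arcs have type (F1). Each increases the sum of the first and third coordinates by at least $1$, since its ends are incomparable. This proves \eqref{eq:descent}.

Fix $c$ with $0\le c\le\min\{k-1,H\}$. Put $s=\lfloor(H-c)/k\rfloor$ and
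\[
S_t=\{(a_1,a_3):a\in\cA,\ a_2=c+tk\}\qquad(0\le t\le s).
\]
Since (F1) and (F2) do not occur, each $S_t$ is a $k$-crossing-free antichain. If $s=0$, then $|S_0|\le k$ by \eqref{eq:plane}. If $s\ge1$, then Lemma~\ref{lem:plane} applies: (a) holds because (F3) does not occur, and (b) is \eqref{eq:descent}. In both cases, at most $k$ members of $\cA$ have height congruent to $c$ modulo $k$. Hence $|\cA|\le k^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $\cA\subseteq\Z^4$ be a $k$-crossing-free antichain. No two heads are $k$-crossing. If $\bar a\ll\bar b$, then some coordinate of $b-a$ is at least $k$, so every coordinate of $a-b$ is at most $k-1$. Thus Lemma~\ref{lem:merge} applies to the lexicographic relation and partitions $\cA$ into $k$ independent sets. Each has at most $k^2$ elements, by Lemma~\ref{lem:inherit} and Proposition~\ref{prop:three}.
\end{proof}

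\section{Acyclic families}

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
List the antichain $\cA$ so that all arcs of its jump digraph point forward. If $a$ is listed before $b$, then $a_i-b_i\le k-1$ for all $i$. For $1\le r\le w$, write $a\prec_r b$ if every $a'\in\cA$ with $a'_{>r}\le a_{>r}$ is listed strictly before every $b'\in\cA$ with $b'_{>r}\ge b_{>r}$. The following are immediate from the definition:
\begin{enumerate}
\item[(i)] $\prec_r$ is transitive, and $a\prec_r b$ implies that $a$ is listed before $b$;
\item[(ii)] $a\prec_{r+1}b$ implies $a\prec_r b$;
\item[(iii)] $b_{r+1}\ge a_{r+1}+k$ implies $a\prec_r b$.
\end{enumerate}
Put $s_r(a)=a_1+\dots+a_r$ and $\pi_r(a)=(s_r(a),a_{>r})$. We show by induction on $r$ that $\cA$ can be partitioned into $k^{r-1}$ classes $\cC$, each mapped by $\pi_r$ injectively onto an antichain, such that
\begin{equation}\label{eq:ind}
a,b\in\cC,\quad a\prec_r b\qquad\Longrightarrow\qquad s_r(a)-s_r(b)\le k-1.
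\end{equation}
For $r=1$, take $\cC=\cA$ and use (i).

Let $r<w$ and let $\cC$ be one of the classes. Identify $\cC$ with the antichain $\pi_r(\cC)$, whose heads are $(s_r(a),a_{r+1})$ and whose tails are $a_{>r+1}$. The relation $\prec_{r+1}$ is admissible on it. No two heads are $k$-crossing, by (iii) and \eqref{eq:ind}. If $a\prec_{r+1}b$, then $a_{r+1}-b_{r+1}\le k-1$ by (i), and $s_r(a)-s_r(b)\le k-1$ by (ii) and \eqref{eq:ind}. Lemma~\ref{lem:merge} splits $\cC$ into $k$ independent sets, and independence gives the required properties for $r+1$.

For $r=w$, each class maps injectively onto an antichain in $\Z$, so it has at most one element.
\end{proof}

\section{The general bound}\label{sec:const}

We now prove Theorem~\ref{thm:const}. Let $\cA\subseteq\Z^w$ be a $k$-crossing-free antichain. The case $k=1$ is trivial, so let $k\ge2$. In this section a \emph{class} is a coset of $k\Z^w$. Two vectors in the same class are either comparable or $k$-crossing. As observed in \cite{LMSTW}, the members of $\cA$ therefore lie in distinct classes. Call a class \emph{vacant} if it contains no member of $\cA$. There are
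\[
n=k^w-|\cA|
\]
vacant classes. Each member of $\cA$ will claim at least $k-1$ vacant classes, and there will be at most $6n$ claims in total.

\subsection{An ambient lattice}
Choose an integer $M$ with $\cA\subseteq[-M+k,M-k]^w$. Let $L$ be an inclusion-maximal $k$-crossing-free subset of $\Z^w\cap[-M,M]^w$ containing $\cA$. The elements of $L$ in any one class form a chain. In addition:
\begin{enumerate}
\item[(L1)] $L$ is closed under $\wedge$ and $\vee$.
\item[(L2)] If $u$ and $u+ce_j$ lie in $L$, then so does $u+de_j$ for every integer $d$ with $0\le d\le c$.
\item[(L3)] Every class contains an element of $L$ above all of $\cA$, and one below all of $\cA$.
\end{enumerate}
These follow from maximality. A vector that is $k$-crossing with $u\wedge v$ or with $u\vee v$ is $k$-crossing with $u$ or with $v$. A vector that is $k$-crossing with $u+de_j$ is $k$-crossing with $u$ or with $u+ce_j$. Finally, the vectors in the corner boxes $[M-k+1,M]^w$ and $[-M,-M+k-1]^w$ are not $k$-crossing with any vector of $[-M,M]^w$.

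\subsection{Exit directions}

\begin{lemma}\label{lem:exit}
There is a map $\rho:L\to\{1,\dots,w\}$ with the following properties.
\begin{enumerate}
\item[(E1)] Let $v,b\in L$, and suppose that no coordinate of $b-v$ lies in $\{1,\dots,k-1\}$. Then either $b\le v$ or $b_{\rho(v)}\ge v_{\rho(v)}+k$.
\item[(E2)] Let $v,\ v+ce_i,\ v+de_j\in L$ with $c,d>0$. If $\rho(v+ce_i)=j$ and $\rho(v+de_j)=i$, then $\rho(v)\in\{i,j\}$. In particular, taking $i=j$ and $c=d$, if $\rho(v+ce_j)=j$ then $\rho(v)=j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\ne j$, say that $(i,j)$ is \emph{forced at $v$} if some $b\in L$ has $b_i\ge v_i+k$ and $b_j\le v_j$. The pairs $(i,j)$ and $(j,i)$ cannot both be forced, as their witnesses would be $k$-crossing. Define a tournament $T(v)$ on $\{1,\dots,w\}$ as follows: for $i<j$, put $j\to i$ if $(j,i)$ is forced at $v$, and $i\to j$ otherwise. Every forced pair is then an arc.

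Increasing $v_i$ can only remove forced pairs of the form $(i,j)$ and add forced pairs of the form $(j,i)$. Hence, for $c>0$,
\begin{equation}\label{eq:mono}
\text{$T(v+ce_i)$ is obtained from $T(v)$ by reversing some of the arcs that leave $i$.}
\end{equation}

A nonempty vertex set of a tournament is \emph{dominant} if no arc enters it from outside. Let $S(v)$ be the source strong component of $T(v)$. It is dominant and is contained in every dominant set. Define $\rho(v)=\min S(v)$.

For (E1), suppose that $b\not\le v$. The set $W=\{i:b_i\ge v_i+k\}$ is nonempty, and $b_j\le v_j$ for all $j\notin W$. So $W$ is dominant in $T(v)$, and $\rho(v)\in W$.

For (E2), put $S_1=S(v+ce_i)$ and $S_2=S(v+de_j)$, so that $\min S_1=j$ and $\min S_2=i$. If $i\notin S(v)$, then by \eqref{eq:mono} no arc with an end in $S(v)$ changes when we pass to $T(v+ce_i)$. In this case $S(v)=S_1$ and $\rho(v)=j$. Similarly, if $j\notin S(v)$, then $\rho(v)=i$.

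Suppose finally that $i,j\in S(v)$. Let $l\in S_1$ and $h\notin S_1\cup S_2$. Then $l\to h$ in $T(v+ce_i)$. Since $h\ne i$, \eqref{eq:mono} shows that $l\to h$ in $T(v)$ as well. The same argument applies to $l\in S_2$. So $S_1\cup S_2$ is dominant in $T(v)$. Thus $\{i,j\}\subseteq S(v)\subseteq S_1\cup S_2$, and $\rho(v)=\min\{i,j\}$.
\end{proof}

The same construction for $-L$ gives a map $\rho^-:L\to\{1,\dots,w\}$ with the reflected properties. The reflection of (E1) reads as follows.
\begin{enumerate}
\item[(E1$^-$)] Let $v,b\in L$, and suppose that no coordinate of $v-b$ lies in $\{1,\dots,k-1\}$. Then either $b\ge v$ or $b_{\rho^-(v)}\le v_{\rho^-(v)}-k$.
\end{enumerate}

\subsection{Claims}
For a class $g$, let $t_g$ be the least element of $L\cap g$ that is greater than or equal to some member of $\cA$. Let $t_g^-$ be the greatest element of $L\cap g$ that is less than or equal to some member of $\cA$. Both exist by (L3). For $a\in\cA$, say that
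\begin{itemize}
\item $a$ \emph{claims $g$ upward} if $a+ce_{\rho(a)}\in g$ for some $0<c<k$, and $a\le t_g$;
\item $a$ \emph{claims $g$ downward} if $a-ce_{\rho^-(a)}\in g$ for some $0<c<k$, and $a\ge t_g^-$.
\end{itemize}
A claimed class is vacant. Indeed, if $a$ claims $g$ upward and $b\in\cA\cap g$, then $a<t_g\le b$, which is impossible. The downward case is symmetric.

\begin{lemma}\label{lem:many}
Every $a\in\cA$ makes $k-1$ upward claims or $k-1$ downward claims.
\end{lemma}

\begin{proof}
Suppose not, and put $j=\rho(a)$ and $i=\rho^-(a)$. There is a class $g$ containing some $a+ce_j$, with $0<c<k$, such that $t=t_g$ satisfies $t\not\ge a$. Choose $a'\in\cA$ with $a'\le t$. We also have $t\not\le a$, since otherwise $a'=t=a$.

All coordinates of $t-a$ other than the $j$th are multiples of $k$. If $t_j\le a_j$, then (E1) would give $t\le a$. So $t_j>a_j$. Now (E1$^-$) gives $t_i\le a_i-k$, and in particular $i\ne j$. Since $t$ and $a$ are not $k$-crossing, every coordinate of $t-a$ is at most $k-1$. Those other than the $j$th are therefore at most $0$. Thus
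\[
a'\le t\le a-ke_i+(k-1)e_j.
\]
By symmetry, a missing downward claim yields $a''\in\cA$ with
\[
a''\ge a-(k-1)e_i+ke_j.
\]
Then $a'<a''$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:few}
There are at most $3n$ upward claims and at most $3n$ downward claims.
\end{lemma}

\begin{proof}
By symmetry we consider only upward claims.

\emph{Anchors.} Call $v\in L$ an \emph{anchor} if $v+ce_{\rho(v)}\in\cA$ for some $0<c<k$. This member of $\cA$ is unique, as $\cA$ is an antichain. Denote it by $\alpha(v)$. If $b\in L$ is in the class of an anchor $v$ and $b>v$, then $b>\alpha(v)$ by (E1). Such a $b$ is neither an anchor nor a member of $\cA$. A vector $b\le v$ is not in $\cA$ either, because $v<\alpha(v)$. Hence the anchors lie in distinct vacant classes.

Let $n_1$ be the number of anchors with $\rho(\alpha(v))\ne\rho(v)$, and let $n_2$ be the number with $\rho(\alpha(v))=\rho(v)$. Then
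\begin{equation}\label{eq:anchors}
n_1+n_2\le n.
\end{equation}

\emph{Two claimants of one class.} Let $a,b$ be distinct claimants of $g$, and put $i=\rho(a)$ and $j=\rho(b)$. Outside $\{i,j\}$, the coordinates of $a$ and $b$ are congruent modulo $k$. If $b_i\le a_i$ and $b_j\le a_j$, then (E1) at $a$ gives $b\le a$, which is impossible. The same holds with $a$ and $b$ exchanged. It follows that $i\ne j$, and that one of the following holds:
\begin{equation}\label{eq:cases}
\text{(I)}\ \ a_i<b_i\text{ and }b_j<a_j;\qquad\qquad
\text{(II)}\ \ b_i<a_i\text{ and }a_j<b_j.
\end{equation}

Call a claimant $a$ of $g$ \emph{regular} if it agrees with $t_g$ outside coordinate $\rho(a)$, and \emph{irregular} otherwise. Let $r_g$ and $m_g$ be the numbers of regular and irregular claimants of $g$.

\emph{Regular claimants.} A regular claimant has the form $a=t_g-ce_{\rho(a)}$, where $c>0$ and $k\nmid c$. In fact $c<k$. Otherwise $t_g-ke_{\rho(a)}$ would lie above $a$ and belong to $L\cap g$ by (L2), contradicting the choice of $t_g$.

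Take two regular claimants $a=t_g-ce_i$ and $b=t_g-de_j$, where $i=\rho(a)$ and $j=\rho(b)$. Put $v=a\wedge b\in L$. Then $a=v+de_j$ and $b=v+ce_i$. By (E2) we have $\rho(v)\in\{i,j\}$, say $\rho(v)=i$. So $v$ is an anchor with $\alpha(v)=b$, and it is counted by $n_1$.

This anchor determines the pair and the class. First, $b=\alpha(v)$. Next, $a$ is the unique member of $\cA$ on the line through $v$ in direction $\rho(b)$. Finally, $g$ is the class of $a\vee b=t_g$. Hence $\sum_g\binom{r_g}{2}\le n_1$. We have $r\le1+\binom r2$ for every integer $r\ge0$, and only vacant classes are claimed. Therefore
\begin{equation}\label{eq:regular}
\sum_g r_g\le n+n_1.
\end{equation}

\emph{Irregular claimants.} Take two irregular claimants $a,b$ of $g$, again with $i=\rho(a)$ and $j=\rho(b)$. They are not $k$-crossing, so we may name them so that every coordinate of $a-b$ is at most $k-1$. Then $a_l\le b_l$ for all $l\notin\{i,j\}$.

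In case (I) of \eqref{eq:cases}, the vector $a\vee b$ lies in $L\cap g$, and $a\le a\vee b\le t_g$. So $a\vee b=t_g$. But $b$ agrees with $a\vee b$ outside coordinate $j$, so $b$ is regular, a contradiction.

Thus case (II) holds. Then $v=a\wedge b$ lies in $L\cap g$, and $a=v+ce_i$ with $0<c<k$. By (E2), $\rho(v)=i$. So $v$ is an anchor in $g$ with $\alpha(v)=a$, and it is counted by $n_2$.

We have shown that, of any two irregular claimants of $g$, one equals $\alpha(v)$ for the unique anchor $v$ in $g$. Hence $m_g\le2$, and $m_g=2$ only if $g$ contains an anchor counted by $n_2$. This gives
\begin{equation}\label{eq:irregular}
\sum_g m_g\le n+n_2.
\end{equation}
By \eqref{eq:anchors}, \eqref{eq:regular} and \eqref{eq:irregular}, there are at most $3n$ upward claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
By Lemmas~\ref{lem:many} and~\ref{lem:few},
\[
(k-1)|\cA|\le6n=6\bigl(k^w-|\cA|\bigr).
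\]
Hence $|\cA|\le6k^w/(k+5)$.
\end{proof}

\section{What remains}

The exact conjecture remains open for $k\ge3$ and $w\ge5$. It would follow if every weakly $k$-crossing-free antichain in $\Z^w$ had at most $k^{w-1}$ elements. We have proved this stronger statement for $k=2$ and for $w=3$. The induction used for $k=2$ does not extend as it stands. For $k=3$, the vectors
\[
(3,2,0),\quad(2,0,3),\quad(1,2,3),\quad(0,0,6)
\]
form a weakly $3$-crossing-free antichain, and in this order they form a walk of three arcs in the conflict digraph of the lexicographic relation.

\end{document}
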